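\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\HL}{\mathcal{H}_L}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Quasi-isometric maps far from all energy minimizers]{Quasi-isometric maps into Gromov hyperbolic manifolds far from all energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Riemannian metrics on hyperbolic space, biLipschitz to the standard one and of bounded geometry, for which a totally geodesic embedding of $\Hyp^n$, $n\geq 2$, is not at finite distance from any energy minimizing harmonic map. Any other quasi-isometric map between real hyperbolic spaces can be treated in the same way. Hence the ${\rm CAT}(0)$ hypothesis cannot be removed from the theorem of Sidler--Wenger, and the solution of the Schoen--Li--Wang conjecture by energy minimizers does not follow from large scale negative curvature.
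\end{abstract}

\maketitle

\section{Introduction}

Schoen and Li--Wang \cite{LW98} conjectured that a quasi-isometry of a rank one symmetric space lies at finite distance from exactly one harmonic map. This was proved for real hyperbolic spaces by Markovic \cite{Mar15}, \cite{Mar17} and Lemm--Markovic \cite{LM18}, and in general by Benoist--Hulin \cite{BH17}, who then extended it to Hadamard manifolds of pinched negative curvature \cite{BH21}. Sidler--Wenger \cite{SW21} showed that neither smoothness nor pinching of the target matters for existence. Their theorem says that a quasi-isometric map from a pinched Hadamard manifold to a locally compact, Gromov hyperbolic, ${\rm CAT}(0)$-space lies at finite distance from an energy minimizing harmonic map. More recently, Riestenberg--Smillie \cite{RS25} gave a general existence criterion for maps into proper ${\rm CAT}(0)$-spaces. All of these results address a problem of Gromov \cite{Gro91}, and all of them use convexity of the distance function on the target.

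Quasi-isometric maps, Gromov hyperbolicity and finite distance are large scale notions, whereas the ${\rm CAT}(0)$ condition is not. For related variational problems one knows that the small scale geometry is irrelevant. Morse \cite{Mor24} showed that hyperbolic geodesics are shadowed by minimizing geodesics of an arbitrary metric on a closed surface of higher genus. Bangert--Lang \cite{BL96} and Lang \cite{Lan03} solved the asymptotic Plateau problem for all metrics biLipschitz to the hyperbolic one. One might therefore expect that the ${\rm CAT}(0)$ condition in \cite{SW21} can be replaced by mild local assumptions. The purpose of this paper is to show that it cannot.

We write $g_0$ for the hyperbolic metric and view $\Hyp^k$ as a totally geodesic subspace of $\Hyp^m$. Our main result is:

\begin{thm}\label{thm:main}
Let $2\leq n\leq k$ and $m\geq k(k+2)$. For every quasi-isometric map $f\colon \Hyp^n\to\Hyp^k$ there is a smooth Riemannian metric $g$ on $\Hyp^m$ with the following properties.
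\begin{enumerate}
\item[(i)] The metric $g$ is biLipschitz to $g_0$, has bounded geometry, and equals $g_0$ outside the $1$-neighborhood of $\Hyp^k$.
\item[(ii)] No energy minimizing harmonic map $u\colon \Hyp^n\to(\Hyp^m,g)$ is at finite distance from $f$.
\end{enumerate}
\end{thm}

Here $f$ is quasi-isometric if for some $L\geq 1$ it satisfies
\begin{equation}\label{eq:qi}
L^{-1}d(x,x')-L\leq d(f(x),f(x'))\leq L\,d(x,x')+L
\end{equation}
for all $x,x'$. Bounded geometry means that the injectivity radius is positive and that the curvature tensor and its covariant derivatives are bounded. As in \cite{SW21}, a map is energy minimizing harmonic if it minimizes the energy on every ball, see Section~\ref{sec:Sobolev}. The manifold $(\Hyp^m,g)$ is complete, contractible and Gromov hyperbolic.

The theorem is already of interest when $f$ is the identity of $\Hyp^n$. In fact, for $k=n$ the proof gives, for each $L$, one metric $g$ which works for all $f$ at finite distance from an $L$-Lipschitz harmonic map satisfying \eqref{eq:qi}. Since $g$ is modified only near $\Hyp^k$, the failure also occurs inside the quasi-isometry class of $\Hyp^n$, which is the setting of the original conjecture:

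\begin{cor}\label{cor:tube}
For every $n\geq 2$ there is a locally compact geodesic metric space $Y$, biLipschitz to the product of $\Hyp^n$ with a compact Euclidean ball, such that no energy minimizing harmonic map $\Hyp^n\to Y$ is at finite distance from the quasi-isometry $x\mapsto (x,0)$.
\end{cor}

The same construction shows that Morse's lemma fails for energy minimizers, even if one looks only at their images.

\begin{thm}\label{thm:Morse}
Let $n\geq 2$, $k=n+1$ and $m\geq k(k+2)$. There are a metric $g$ as in Theorem~\ref{thm:main}(i) and a Lipschitz, energy minimizing harmonic map $u\colon\Hyp^n\to(\Hyp^m,g)$ which equals the inclusion outside a union of disjoint balls, but whose image lies in no bounded neighborhood of $\Hyp^n$.
\end{thm}

We point out what is not proved here. Our results concern energy minimizers. For ${\rm CAT}(0)$ manifolds these are the same as harmonic maps, but for our metrics we do not exclude non-minimizing critical points at finite distance from $f$. Moreover, our metrics are not invariant under a cocompact group, and we need large codimension. We do not know what happens for $m=n$ or for universal covers of closed manifolds.

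The proof rests on the following mechanism. We embed the frame bundle of a closed hyperbolic manifold $N$ into a small ball normal to $\Hyp^k$, and we consider a map whose normal component winds around $N$. If $N$ has large injectivity radius and leaving $N$ is expensive, then the spectral gap of $\Hyp^n$ prevents any competitor from gaining energy by unwinding. We then choose the metric so that motion along $N$ drags the $\Hyp^k$-component along at no extra cost. In this way a minimizer can be pushed arbitrarily far by a compactly supported change of the metric, with bounds that do not depend on how far it is pushed. Finally, we place a sequence of such modifications far apart. Between them the geometry is hyperbolic, which forces any minimizer near $f$ to follow each of them.

Several of the tools are classical. Section~\ref{sec:Sobolev} uses a null Lagrangian in the spirit of Weierstrass field theory. Proving minimality by splitting the target metric into two non-negative parts goes back to Coron--H\'elein \cite{CH89}, and adapting a metric to a given plane field is familiar from Sullivan's work \cite{Sul79}. The symmetric interpolation in Lemma~\ref{lem:swap} is due to Korevaar--Schoen \cite{KS93}.

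\section{Preliminaries}

\subsection{Basic notation}

We fix $n,k,m$ as in Theorem~\ref{thm:main}. Open and closed balls are denoted $B(x,r)$ and $\bar B(x,r)$, and $d_0$ is the hyperbolic distance on $\Hyp^m$. Integrals over subsets of $\Hyp^n$ are taken with respect to the hyperbolic volume. Using Fermi coordinates along $\Hyp^k$ we write
$$\Hyp^m=\Hyp^k\times\R^{m-k},\qquad g_0=\cosh^2|\xi|\cdot g_{\Hyp^k}+g_{\Hyp^{m-k}}\quad\text{at the point }(z,\xi),$$
where $\R^{m-k}$ is identified with $\Hyp^{m-k}$ by the exponential map. The projection $\pr(z,\xi)=z$ is $1$-Lipschitz. An isometry of $\Hyp^k$ extends to $\Hyp^m$ by acting on the first factor.

\subsection{Some Riemannian preliminaries}

Every compactly supported $\varphi\in W^{1,2}(\Hyp^n)$ satisfies
\begin{equation}\label{eq:Poincare}
\int|\nabla\varphi|^2\geq\frac{(n-1)^2}{4}\int\varphi^2\geq\frac14\int\varphi^2,
\end{equation}
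see \cite{McK70}.

Consider a one-parameter family of geodesics $c\colon[0,1]\to Y$ in a manifold of non-positive curvature. Let $J$ be its variation field and let $\dot\ell$ be the derivative of the length $\ell$. Then $\langle J',c'\rangle=\ell\dot\ell$ and $(|J|^2)''\geq 2|J'|^2\geq 2\dot\ell^2$. In particular, $|J|^2$ is convex and
\begin{equation}\label{eq:Jacobi}
|J(1)|^2\geq|J(0)|^2+2\langle J(0),J'(0)\rangle+\dot\ell^2 .
\end{equation}

\begin{lem}\label{lem:swap}
Let $u,v$ be smooth maps from an open subset of $\Hyp^n$ to $(\Hyp^m,g_0)$, put $\ell=d_0(u,v)$, and let $\eta$ be a Lipschitz function with values in $[0,1]$. Let $u_\eta(x)$ be the point on the geodesic from $v(x)$ to $u(x)$ at distance $\eta(x)\ell(x)$ from $v(x)$. Then
$$|du_\eta|^2+|du_{1-\eta}|^2\leq|du|^2+|dv|^2+|\nabla\eta|\,|\nabla\ell^2|+2\ell^2|\nabla\eta|^2$$
almost everywhere.
\end{lem}

\begin{proof}
For a unit vector $e$ let $J$ be the Jacobi field with $J(0)=dv(e)$ and $J(1)=du(e)$. Then $du_\eta(e)=J(\eta)+(e\eta)\,c'(\eta)$, and similarly for $u_{1-\eta}$. The function $\langle J,c'\rangle$ is affine with slope $\frac12 e(\ell^2)$. Therefore
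$$|du_\eta(e)|^2+|du_{1-\eta}(e)|^2=|J(\eta)|^2+|J(1-\eta)|^2+(2\eta-1)(e\eta)\,e(\ell^2)+2\ell^2(e\eta)^2.$$
Now use the convexity of $|J|^2$ and sum over an orthonormal basis.
\end{proof}

The distance between two harmonic maps into $(\Hyp^m,g_0)$ is a subharmonic function \cite{SY79}. By Cheng's estimate \cite{Che80}, the gradient of such a map at the center of a unit ball is bounded in terms of the diameter of the image of the ball.

\subsection{Harmonic quasi-isometric maps}\label{sec:HL}

We will use the following result of Benoist--Hulin \cite[Theorem 1.1]{BH17}. The uniqueness part is due to Li--Wang \cite{LW98}.

\begin{thm}\label{thm:BH}
Every quasi-isometric map between real hyperbolic spaces of dimension at least two is at finite distance from exactly one harmonic map.
\end{thm}

Let $\HL$ be the set of harmonic maps $v\colon\Hyp^n\to\Hyp^k$ which are $L$-Lipschitz and satisfy \eqref{eq:qi}. By Cheng's estimate, every harmonic quasi-isometric map $\Hyp^n\to\Hyp^k$ belongs to some $\HL$. The set $\HL$ is invariant under composition with isometries on either side. A sequence in $\HL$ which is bounded at one point has a subsequence converging smoothly on compact sets to an element of $\HL$. If $k=n$, then every $v\in\HL$ extends to a homeomorphism of the sphere at infinity and is therefore surjective.

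We fix $L$ until the end of Section~\ref{sec:distance}.

\begin{lem}\label{lem:close}
For all $\lambda,\varepsilon>0$ there is $\rho>0$ with the following property. If $v\in\HL$ and $u\colon B(x,\rho)\to(\Hyp^m,g_0)$ is harmonic with $d_0(u,v)\leq\lambda$, then $d_0(u(x),v(x))\leq\varepsilon$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_j,v_j$ on balls whose radii tend to infinity. After composing with isometries we may assume that $x$ and $v_j(x)$ do not depend on $j$. By Cheng's estimate, subsequences converge to harmonic maps $u,v$ on $\Hyp^n$ with $v\in\HL$, $d_0(u,v)\leq\lambda$ and $u(x)\neq v(x)$. This contradicts Theorem~\ref{thm:BH}.
\end{proof}

\section{Sobolev maps and closed hyperbolic manifolds}\label{sec:Sobolev}

For a Sobolev map $u$ from a ball $B\subset\Hyp^n$ to a Riemannian manifold we write $E(u;B)=\int_B|du|^2$. This is the energy of \cite{KS93} used in \cite{SW21}. The maps $u$ considered in Theorem~\ref{thm:main} are locally bounded, so their Sobolev regularity can be expressed in a global chart.

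\begin{defn}
A locally Sobolev map $u$ on $\Hyp^n$ is energy minimizing harmonic if $E(u;B)\leq E(w;B)$ for every ball $B$ and every Sobolev map $w$ on $B$ with the same trace as $u$.
\end{defn}

A map into $(\Hyp^m,g_0)$ which minimizes the energy on a ball is smooth and harmonic there \cite{SU82}.

Put $\Lambda=\sqrt n\,L$ and $D=100\Lambda$. Closed hyperbolic manifolds exist in every dimension \cite{Bor63} and have residually finite fundamental groups. We may thus fix a closed oriented hyperbolic manifold $N=\Gamma\backslash\Hyp^k$ of injectivity radius greater than $D$. Let $q\colon\Hyp^k\to N$ be the covering map.

Embed $N$ smoothly in some $\R^s$. Choose $\varepsilon_0>0$ so small that the nearest point projection $\pi$ onto $N$ is smooth near the closed $\varepsilon_0$-neighborhood $U$ of $N$, and set $\nu(b)=b-\pi(b)$. Fix a smooth Riemannian metric $\hat g$ on $\R^s$, Euclidean outside a compact set, such that
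$$\hat g=\pi^*g_N+(D/\varepsilon_0)^2\,|d\nu|^2\quad\text{on }U.$$
It induces the hyperbolic metric $g_N$ on $N$. For $a\in N$ and $b\in U$ put
$$\delta(a,b)=\min\Big\{D,\ \big(d_N(a,\pi(b))^2+(D/\varepsilon_0)^2|\nu(b)|^2\big)^{1/2}\Big\},$$
and put $\delta(a,b)=D$ if $b\notin U$. This function is $1$-Lipschitz in each variable, with respect to $g_N$ and $\hat g$, and it vanishes only if $a=b$.

The next proposition says that $q\circ v$ is a strict minimizer in $(\R^s,\hat g)$, although this space is contractible and $q\circ v$ is bounded.

\begin{prop}\label{prop:minimal}
Let $v\in\HL$ and $V=q\circ v$. Let $W\colon\Hyp^n\to(\R^s,\hat g)$ be a locally Sobolev map which equals $V$ outside a compact set, and put $\mathcal E=\int(|dW|^2-|dV|^2)$. Then
$$\int\delta(V,W)^2\leq40\,\mathcal E\qquad\text{and}\qquad E(W;B)\leq3\,\mathcal E+C$$
for every ball $B$, where $C$ depends only on $n$, $L$ and the radius of $B$.
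\end{prop}

\begin{proof}
Abbreviate $\delta=\delta(V,W)$ and note that $|dV|\leq\Lambda$. All pointwise statements below hold almost everywhere. Since $|\nabla\delta|^2\leq2|dV|^2+2|dW|^2$, we have
\begin{equation}\label{eq:far}
|dW|^2-|dV|^2\geq\tfrac12|\nabla\delta|^2-2\Lambda^2 .
\end{equation}

On the set $\{\delta<D\}$ let $\zeta=\exp_V^{-1}(\pi\circ W)$ be the initial vector of the shortest geodesic in $N$ from $V$ to $\pi\circ W$. Define a vector field $S_0$ on this set by $\langle S_0,e\rangle=\langle dV(e),\zeta\rangle$. Then $|S_0|\leq\Lambda\delta$. As $V$ is harmonic,
$$\dive S_0=\sum_i\langle dV(e_i),\nabla_{e_i}\zeta\rangle$$
for an orthonormal basis $(e_i)$. The Jacobi field with end values $dV(e_i)$ and $d(\pi\circ W)(e_i)$ has initial derivative $\nabla_{e_i}\zeta$. So \eqref{eq:Jacobi} gives
$$|d(\pi\circ W)|^2-|dV|^2-2\dive S_0\geq\big|\nabla|\zeta|\big|^2.$$
Let $\tau=(D/\varepsilon_0)|\nu\circ W|$. Then $|dW|^2\geq|d(\pi\circ W)|^2+|\nabla\tau|^2$. Moreover $\delta^2=|\zeta|^2+\tau^2$, so that $|\nabla\delta|^2\leq|\nabla|\zeta||^2+|\nabla\tau|^2$. Hence
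\begin{equation}\label{eq:near}
|dW|^2-|dV|^2-2\dive S_0\geq|\nabla\delta|^2\quad\text{on }\{\delta<D\}.
\end{equation}

Choose a smooth function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $[0,D/3]$, $\chi=0$ on $[2D/3,\infty)$ and $|\chi'|\leq4/D$. Put $S=\chi(\delta)S_0$, extended by zero. The vector $S(x)$ is a smooth function of $(x,W(x))$, compactly supported in the second variable. Thus $S$ is a compactly supported $W^{1,2}$ vector field with $|S|\leq\Lambda D$. The function
$$F=|dW|^2-|dV|^2-2\dive S$$
therefore satisfies $\int F=\mathcal E$.

Multiply \eqref{eq:near} by $\chi(\delta)$ and \eqref{eq:far} by $1-\chi(\delta)$, and add. Using $\delta|\chi'(\delta)|\leq3$ we obtain
\begin{align*}
F&\geq\tfrac12|\nabla\delta|^2-\big(2\Lambda^2+6\Lambda|\nabla\delta|\big)\mathbf 1_{\{\delta>D/3\}}\\
&\geq\tfrac14|\nabla\delta|^2-38\Lambda^2\,\mathbf 1_{\{\delta>D/3\}}
\ \geq\ \tfrac14|\nabla\delta|^2-\tfrac{342}{10^4}\,\delta^2 .
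\end{align*}
Since $\frac1{16}-\frac{342}{10^4}>\frac1{40}$, the first claim follows from \eqref{eq:Poincare}.

We also see that $F+\frac1{25}\delta^2\geq0$. Let $\eta$ be a compactly supported Lipschitz function with $0\leq\eta\leq1$. Then $\int\eta F\leq\int(F+\frac1{25}\delta^2)\leq3\mathcal E$, and so
$$\int\eta|dW|^2=\int\eta F+\int\eta|dV|^2-2\int\langle\nabla\eta,S\rangle\leq3\mathcal E+\int\big(\Lambda^2\eta+2\Lambda D|\nabla\eta|\big).$$
This proves the second claim.
\end{proof}

\section{A compactly supported change of the metric}\label{sec:metric}

Let $o\in\Hyp^k$, let $\gamma$ be a geodesic ray in $\Hyp^k$ starting at $o$, and let $\lambda\geq1$. Put
$$R=6\lambda+2\qquad\text{and}\qquad K=B(o,R+3)\times B(0,1)\subset\Hyp^m.$$
In this section we prove:

\begin{prop}\label{prop:block}
There are a smooth Riemannian metric $g_\lambda$ on $\Hyp^m$ and smooth maps $\sigma\colon\Hyp^k\to\Hyp^m$ and $\Pi\colon\Hyp^m\to\R^s$ with the following properties.
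\begin{enumerate}
\item[(i)] Outside a compact subset of $K$ we have $g_\lambda=g_0$ and $\Pi=q\circ\pr$. The map $\sigma$ sends $B(o,R+3)$ into $K$, and $\sigma(z)=(z,0)$ for $z\notin B(o,R+2)$.
\item[(ii)] We have $C_0^{-1}g_0\leq g_\lambda\leq C_0g_0$, and the $j$-th covariant derivative of $g_\lambda$ with respect to $g_0$ is bounded by $C_j$ for $j\geq1$. The constants $C_j$ do not depend on $o$, $\gamma$ or $\lambda$.
\item[(iii)] We have $\Pi\circ\sigma=q$. The symmetric tensor $g'=g_\lambda-\Pi^*\hat g$ is positive semidefinite, and $\sigma^*g'=0$.
\item[(iv)] The point $\pr(\sigma(o))$ lies on $\gamma$, at distance greater than $\lambda$ from $o$.
\end{enumerate}
\end{prop}

Call a function or tensor field on $\Hyp^k$, or on $\Hyp^k\times\bar B(0,1)$, \emph{controlled} if it and each of its covariant derivatives are bounded independently of $o$, $\gamma$ and $\lambda$. For example, $q\colon\Hyp^k\to\R^s$ is controlled because $N$ is compact.

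Choose positively oriented upper half-space coordinates $(z_1,\dots,z_k)$, $z_k>0$, on $\Hyp^k$ in which $\gamma$ runs vertically upwards. The orthonormal frame $e_i=z_k\,\partial/\partial z_i$ is controlled. We first construct a diffeomorphism which moves $o$ far along $\gamma$. Its derivative will be a controlled function of the \emph{image} point.

\begin{lem}\label{lem:push}
There are a diffeomorphism $h$ of $\Hyp^k$, equal to the identity outside $B(o,R-1)$, and controlled vector fields $A_1,\dots,A_k$ on $\Hyp^k$ such that $dh(e_i)=A_i\circ h$. The point $h(o)$ lies on $\gamma$, at distance greater than $\lambda$ from $o$.
\end{lem}

\begin{proof}
Fix a smooth function $\kappa\colon\R\to[0,1]$ with $\kappa=1$ on $(-\infty,0]$, $\kappa=0$ on $[1,\infty)$ and $|\kappa'|\leq\frac32$. Put
$$\psi(z)=2\lambda\,\kappa\Big(\frac{d(o,z)-1}{6\lambda}\Big)\qquad\text{and}\qquad\phi(z)=\big(z_1,\dots,z_{k-1},e^{-\psi(z)}z_k\big).$$
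Then $\psi\geq0$ and $|\nabla\psi|\leq\frac12$, and both $\nabla\psi$ and $e^{-\psi}$ are controlled. On each vertical line, $\phi$ changes the coordinate $\log z_k$ by a map with derivative at least $\frac12$. Hence $\phi$ is a diffeomorphism, and it is the identity outside $B(o,R-1)$. We compute
$$d\phi(e_i)=e^{\psi}e_i-(e_i\psi)\,e_k\quad(i<k),\qquad d\phi(e_k)=(1-e_k\psi)\,e_k,$$
where the coefficients are evaluated at $z$ and the frame on the right at $\phi(z)$. So $h=\phi^{-1}$ satisfies $dh(e_i)=A_i\circ h$ for the controlled vector fields
$$A_k=(1-e_k\psi)^{-1}e_k,\qquad A_i=e^{-\psi}\big(e_i+(e_i\psi)A_k\big)\quad(i<k).$$
Finally, $h(o)$ lies vertically above $o$ at distance $t=\psi(h(o))$. Since $t\geq2\lambda-t/2$, we get $t\geq4\lambda/3$.
\end{proof}

We can now prove Proposition~\ref{prop:block}.

\begin{proof}
Let $G$ be the group of orientation preserving isometries of $\Hyp^k$. Identify $G$ with the oriented orthonormal frame bundle of $\Hyp^k$. Then $P=\Gamma\backslash G$ is the corresponding frame bundle of $N$, with projection $p\colon P\to N$. The frame $(e_i)$ defines a map $\omega\colon\Hyp^k\to P$ with $p\circ\omega=q$.

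The dilations and horizontal translations of the upper half-space form a subgroup of $G$ which acts simply transitively and preserves the frame $(e_i)$. Hence
\begin{equation}\label{eq:frame}
d\omega(e_i)=E_i\circ\omega,
\end{equation}
where $E_1,\dots,E_k$ are vector fields on $P$ induced by left-invariant vector fields on $G$. They do not depend on the choice of coordinates.

The closed manifold $P$ has dimension $k(k+1)/2$, and $m-k\geq k(k+1)$. By Whitney's theorem we may fix an embedding $P\subset B(0,\frac14)\subset\R^{m-k}$. Extend the $E_i$ to compactly supported vector fields on $\R^{m-k}$, and extend $p$ to a compactly supported smooth map $\R^{m-k}\to\R^s$. By \eqref{eq:frame} and the compactness of $P$, the map $\omega\colon\Hyp^k\to\R^{m-k}$ is controlled.

Choose controlled cut-off functions $\beta$ on $\Hyp^k$ and $\alpha,\theta$ on $\Hyp^m$, with values in $[0,1]$, as follows:
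\begin{itemize}
\item $\beta=1$ on $B(o,R+1)$, and $\beta$ has compact support in $B(o,R+2)$;
\item $\alpha=1$ on $B(o,R)\times B(0,\frac14)$, and $\alpha$ has compact support in $B(o,R+1)\times B(0,\frac12)$;
\item $\theta=1$ on $B(o,R+2)\times B(0,\frac12)$, and $\theta$ has compact support in $K$.
\end{itemize}
Define
\begin{align*}
\sigma(z)&=\big(h(z),\,\beta(z)\omega(z)\big),\\
\Pi(z,\xi)&=\alpha\,p(\xi)+(1-\alpha)\,q(z),\\
T_i(z,\xi)&=\alpha\,\big(A_i(z),E_i(\xi)\big)+(1-\alpha)\,\big(e_i(z),\,e_i(\beta\omega)(z)\big),
\end{align*}
where $\alpha=\alpha(z,\xi)$. The map $\Pi$ and the vector fields $T_i$ are controlled. We claim that
\begin{equation}\label{eq:tangent}
\Pi\circ\sigma=q\qquad\text{and}\qquad T_i\circ\sigma=d\sigma(e_i).
\end{equation}
Suppose that $\alpha(\sigma(z))>0$. Then $h(z)$, and hence $z$, lies in $B(o,R+1)$, so $\sigma=(h,\omega)$ near $z$. By Lemma~\ref{lem:push} and \eqref{eq:frame}, the terms multiplied by $\alpha$ take the values $q(z)$ and $d\sigma(e_i)$ at $\sigma(z)$. Suppose that $\alpha(\sigma(z))<1$. Then $h(z)\notin B(o,R)$, so $h$ is the identity near $z$, and the terms multiplied by $1-\alpha$ take these same values. This proves \eqref{eq:tangent}.

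For a tangent vector $X$ at a point of $\Hyp^k\times\bar B(0,1)$ put
$$\Theta X=X-\sum_{i=1}^k\hat g\big(d\Pi(X),d\Pi(T_i)\big)\,T_i,$$
and define
$$\tilde g(X,X)=\hat g\big(d\Pi(X),d\Pi(X)\big)+g_0(\Theta X,\Theta X).$$
The tensor $\tilde g$ is controlled. It is uniformly positive definite, because
$$|X|_{g_0}\leq|\Theta X|_{g_0}+C|d\Pi(X)|_{\hat g}$$
with $C$ independent of $o,\gamma,\lambda$. By \eqref{eq:tangent}, at $\sigma(z)$ the vectors $d\Pi(T_i)=dq(e_i)$ are $\hat g$-orthonormal, so $\Theta T_i=0$ there. Thus $\tilde g-\Pi^*\hat g$ is positive semidefinite and vanishes on the image of $d\sigma$.

We now set $g_\lambda=\theta\tilde g+(1-\theta)g_0$. Properties (i), (ii) and (iv) are clear. Near a point where $\theta<1$ we have $\Pi=q\circ\pr$ and therefore
\begin{equation}\label{eq:outside}
g_0-\Pi^*\hat g=\sinh^2|\xi|\cdot g_{\Hyp^k}+g_{\Hyp^{m-k}}.
\end{equation}
This tensor is positive semidefinite. If the point lies in the image of $\sigma$, then $\sigma$ is locally the inclusion of $\Hyp^k$, so \eqref{eq:outside} vanishes on the image of $d\sigma$. This proves (iii).
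\end{proof}

\section{The energy gap}\label{sec:gap}

We keep the notation of Proposition~\ref{prop:block}. Let $v\in\HL$, and let $w\colon\Hyp^n\to\Hyp^m$ be locally Sobolev. Property (iii) gives
\begin{equation}\label{eq:split}
|dw|^2_{g_\lambda}=|d(\Pi\circ w)|^2_{\hat g}+|dw|^2_{g'}\qquad\text{and}\qquad|d(\sigma\circ v)|^2_{g_\lambda}=|d(q\circ v)|^2_{\hat g}=|dv|^2,
\end{equation}
where $|dw|^2_{g'}\geq0$ is the trace of $w^*g'$. So $\sigma\circ v$ is energy minimizing by Proposition~\ref{prop:minimal}. We show next that competitors which stay near $v$ have definitely larger energy.

\begin{prop}\label{prop:gap}
There is $\varepsilon>0$, depending on $g_\lambda$, with the following property. Let $v\in\HL$ with $o\in v(\Hyp^n)$. Let $w$ be a locally Sobolev map which equals $\sigma\circ v$ outside a compact set and satisfies $d_0(w,v)\leq\lambda$ almost everywhere. Then
$$\int\Big(|dw|^2_{g_\lambda}-|d(\sigma\circ v)|^2_{g_\lambda}\Big)\geq\varepsilon .$$
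\end{prop}

Put $r_0=L(R+\lambda+L+5)$. If $v\in\HL$ and $v(x_0)=o$, then \eqref{eq:qi} shows that
\begin{equation}\label{eq:r0}
\bar B(v(x),\lambda+1)\cap\overline K=\emptyset\qquad\text{whenever }d(x,x_0)\geq r_0,
\end{equation}
where the ball is taken in $(\Hyp^m,g_0)$. In particular, $\sigma(v(x))=v(x)$ for such $x$. We first treat the case of equality.

\begin{lem}\label{lem:rigid}
Let $v\in\HL$ with $v(x_0)=o$. Suppose that $w$ is locally Sobolev and that $d_0(w,v)\leq\lambda$, $\Pi\circ w=q\circ v$ and $|dw|^2_{g'}=0$ almost everywhere. Then $w=\sigma\circ v$.
\end{lem}

\begin{proof}
Let $d\Pi^*_y\colon\R^s\to T_y\Hyp^m$ be the adjoint of $d\Pi_y$ with respect to $g_\lambda$ and $\hat g$. It depends smoothly on $y$. If $g'(X,X)=0$, then $g'(X,\cdot)=0$ because $g'$ is semidefinite, and hence $X=d\Pi^*(d\Pi(X))$. Therefore both $w$ and $\sigma\circ v$ solve the first order system
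\begin{equation}\label{eq:ode}
dw=d\Pi^*_{w}\circ d(q\circ v).
\end{equation}
In particular, $w$ has a locally Lipschitz representative, which is then of class $C^1$. Along each geodesic of $\Hyp^n$, \eqref{eq:ode} is an ordinary differential equation with smooth right-hand side. It thus suffices to show that $w$ and $\sigma\circ v$ agree at one point.

The set $\Omega=\Hyp^n\setminus\bar B(x_0,r_0)$ is connected since $n\geq2$. By \eqref{eq:r0}, the map $w$ sends $\Omega$ to the complement of $\overline K$, where $\Pi=q\circ\pr$ and $g'$ is given by \eqref{eq:outside}. Write $w=(w_1,w_2)$. Then $q\circ w_1=q\circ v$ on $\Omega$, so $w_1=a\circ v$ on $\Omega$ for a single $a\in\Gamma$.

The isometry $a$ has displacement at most $\lambda$ on $v(\Omega)$. It therefore fixes the limit set of $v$, which is infinite. A non-trivial element of $\Gamma$ has only two fixed points at infinity, so $w_1=v$ on $\Omega$. Now \eqref{eq:outside} shows that $w_2$ is constant on $\Omega$ and that $\sinh^2|w_2|\cdot|dv|^2=0$ there. Since $v$ is not constant on $\Omega$, we get $w_2=0$. Thus $w=v=\sigma\circ v$ on $\Omega$.
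\end{proof}

We turn to the proof of Proposition~\ref{prop:gap}.

\begin{proof}
Suppose the statement fails. Then there are $v_j$ and $w_j$ as in the proposition for which the integral is less than $1/j$. After precomposing with isometries we may assume that $v_j(x_0)=o$ for a fixed point $x_0$. We pass to a subsequence such that $v_j$ converges to some $v\in\HL$.

Put $W_j=\Pi\circ w_j$ and $V_j=q\circ v_j$. By \eqref{eq:split}, the integral equals
$$\int\big(|dW_j|^2-|dV_j|^2\big)+\int|dw_j|^2_{g'}.$$
By Proposition~\ref{prop:minimal} both terms are non-negative, so both tend to zero. The same proposition shows that $\delta(V_j,W_j)\to0$ in $L^2$ and that the energies of the $W_j$ are bounded on every ball. By \eqref{eq:split}, so are the energies of the $w_j$. The maps $w_j$ are also locally uniformly bounded.

A subsequence therefore converges to a map $w$, weakly in $W^{1,2}_{\rm loc}$ and almost everywhere. We have $d_0(w,v)\leq\lambda$ and $\Pi\circ w=q\circ v$. Since $g'$ is continuous and positive semidefinite, lower semicontinuity gives $|dw|^2_{g'}=0$. Lemma~\ref{lem:rigid} now yields $w=\sigma\circ v$. Evaluating at $x_0$ we find $d_0(\sigma(o),o)\leq\lambda$, which contradicts Proposition~\ref{prop:block}(iv).
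\end{proof}

\section{Distance between minimizers and harmonic maps}\label{sec:distance}

The energy gap applies only to maps which equal $v$ near infinity. We now remove this restriction, and at the same time allow the metric to be changed far away from $K$.

\begin{prop}\label{prop:far}
There is $\rho>R+3$, depending on $g_\lambda$, with the following property. Let $g$ be a smooth Riemannian metric on $\Hyp^m$ which equals $g_\lambda$ on $B(o,\rho)\times\R^{m-k}$, and let $v\in\HL$ with $o\in v(\Hyp^n)$. Then no energy minimizing harmonic map $u\colon\Hyp^n\to(\Hyp^m,g)$ satisfies $d_0(u,v)\leq\lambda$ almost everywhere.
\end{prop}

We first choose the constants. Let $\varepsilon$ be as in Proposition~\ref{prop:gap}. Fix $x_0$ with $v(x_0)=o$, write $|x|=d(x,x_0)$, and put
$$\mathcal G(t)=\int_t^\infty(\sinh\tau)^{1-n}\,d\tau,\qquad\Omega_r=\{r-1<|x|<r+2\}.$$
The function $\mathcal G(|x|)$ is harmonic away from $x_0$. As $r\to\infty$, the product $\vol(\Omega_r)\,\mathcal G(r-1)^2$ is $O(e^{-(n-1)r})$. We can thus choose $r>r_0+1$ and then $\varepsilon_1>0$ such that
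\begin{equation}\label{eq:choice}
7\vol(\Omega_r)\Big(\lambda\,\frac{\mathcal G(r-1)}{\mathcal G(r_0)}+\varepsilon_1\Big)^2<\varepsilon .
\end{equation}
Let $\rho_1$ be the radius given by Lemma~\ref{lem:close} for $\lambda$ and $\varepsilon_1$, and set
$$t=r+2+\rho_1,\qquad\rho=L(t+\rho_1)+\lambda+R+4 .$$
None of these constants depends on $v$ or $g$.

Suppose now that $u$ is energy minimizing harmonic and that $\ell=d_0(u,v)\leq\lambda$.

\begin{lem}\label{lem:decay}
On the annulus $\{r_0<|x|<t+\rho_1\}$ the map $u$ is smooth and harmonic with respect to $g_0$. Moreover, $7\int_{\Omega_r}\ell^2<\varepsilon$.
\end{lem}

\begin{proof}
Let $x$ be a point of the annulus. By \eqref{eq:r0} and the choice of $\rho$, we have $g=g_0$ on the hyperbolic ball $\bar B(v(x),\lambda+1)$. This ball contains the image under $u$ of a small ball around $x$. Composing a competitor with the nearest point projection onto $\bar B(v(x),\lambda+1)$ does not increase its $g_0$-energy. Hence $u$ minimizes the $g_0$-energy near $x$, which proves the first claim.

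It follows that $\ell$ is subharmonic on the annulus. Lemma~\ref{lem:close} shows that $\ell\leq\varepsilon_1$ on the sphere $\{|x|=t\}$. By the maximum principle,
$$\ell(x)\leq\lambda\,\frac{\mathcal G(|x|)}{\mathcal G(r_0)}+\varepsilon_1\qquad\text{for }r_0<|x|\leq t.$$
The second claim now follows from \eqref{eq:choice}.
\end{proof}

We finish the proof of Proposition~\ref{prop:far} by exchanging $u$ and $\sigma\circ v$ inside a ball.

\begin{proof}
On the shell $A=\{r\leq|x|\leq r+1\}$ put $\eta(x)=r+1-|x|$. With the notation of Lemma~\ref{lem:swap}, define
$$w=\begin{cases}u&\text{if }|x|<r,\\ u_\eta&\text{on }A,\\ v&\text{if }|x|>r+1,\end{cases}
\qquad\qquad
w'=\begin{cases}\sigma\circ v&\text{if }|x|<r,\\ u_{1-\eta}&\text{on }A,\\ u&\text{if }|x|>r+1.\end{cases}$$
Since $\sigma\circ v=v$ for $|x|\geq r_0$, both maps are locally Sobolev. On $B=B(x_0,r+1)$ the maps $u$, $\sigma\circ v$, $w$ and $w'$ take values in the region where $g=g_\lambda$. On $A$ they take values in the region where $g=g_0$.

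Since $\ell$ is non-negative and subharmonic, Caccioppoli's inequality gives $\int_A|\nabla\ell|^2\leq4\int_{\Omega_r}\ell^2$. By Lemmas~\ref{lem:swap} and~\ref{lem:decay},
\begin{align*}
E(w;B)+E(w';B)-E(u;B)-E(\sigma\circ v;B)&\leq\int_A\big(|\nabla\ell|^2+3\ell^2\big)\\
&\leq7\int_{\Omega_r}\ell^2<\varepsilon .
\end{align*}
The maps $w'$ and $u$ have the same trace on $\partial B$, so $E(w';B)\geq E(u;B)$. Consequently
$$E(w;B)<E(\sigma\circ v;B)+\varepsilon.$$
But $w=\sigma\circ v$ outside $B$, and $d_0(w,v)\leq\lambda$. This contradicts Proposition~\ref{prop:gap}.
\end{proof}

\section{Completing the proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BH}, the map $f$ is at finite distance from some $v\in\HL$, for a suitable $L$. We apply the preceding sections with this $L$. Fix $o$ and $\gamma$. For each integer $j\geq1$ let $g_j$ be the metric of Proposition~\ref{prop:block} with $\lambda=j$, and let $\rho_j$ be the corresponding radius from Proposition~\ref{prop:far}.

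Since $v(\Hyp^n)$ is unbounded, it contains points $o_j$ such that the balls $B(o_j,\rho_j)\subset\Hyp^k$ are pairwise disjoint. Let $I_j$ be an isometry of $\Hyp^k$ with $I_j(o)=o_j$, extended to $\Hyp^m$. Define
$$g=(I_j)_*g_j\quad\text{on }B(o_j,\rho_j)\times\R^{m-k},\qquad g=g_0\quad\text{elsewhere}.$$
By Proposition~\ref{prop:block}(i) and (ii), the metric $g$ is smooth and biLipschitz to $g_0$, and all its covariant derivatives with respect to $g_0$ are bounded. It equals $g_0$ outside the $1$-neighborhood of $\Hyp^k$. This gives (i).

Suppose that $u\colon\Hyp^n\to(\Hyp^m,g)$ is energy minimizing harmonic and at finite distance from $f$. Then $d_0(u,v)\leq j$ for some $j$. This contradicts Proposition~\ref{prop:far}, applied to the metric $I_j^*g$ and the maps $I_j^{-1}\circ u$ and $I_j^{-1}\circ v$. Hence (ii) holds.

If $k=n$, then every element of $\HL$ is surjective. So in this case the same metric $g$ works for all $v\in\HL$, as claimed in the introduction.
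\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tube}]
Let $g$ be given by Theorem~\ref{thm:main} for $k=n$ and the identity of $\Hyp^n$. Let $Y=\Hyp^n\times\bar B(0,2)$, with the length metric induced by $g$. It is biLipschitz to the product metric. The set $Y$ is convex for $g_0$, and $g=g_0$ outside $\Hyp^n\times B(0,1)$. So the hyperbolic nearest point projection onto $Y$ is $1$-Lipschitz for $g$. It follows that $Y$ is isometrically embedded in $(\Hyp^m,g)$, and that an energy minimizing harmonic map into $Y$ is also energy minimizing as a map into $(\Hyp^m,g)$. The corollary now follows from Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Morse}]
Take $L=1$ and let $v\colon\Hyp^n\to\Hyp^{n+1}$ be the inclusion. Choose points $o_j\in\Hyp^n$ such that the balls $B(o_j,6j+6)\subset\Hyp^{n+1}$ are pairwise disjoint. Let $\gamma_j$ be a ray starting at $o_j$ and perpendicular to $\Hyp^n$. Apply Proposition~\ref{prop:block} to $o_j$, $\gamma_j$ and $\lambda=j$, always with the same covering map $q$.

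By property (i) there, the resulting metrics and maps fit together. We obtain a metric $g$ as in Theorem~\ref{thm:main}(i), and maps $\sigma$ and $\Pi$ for which property (iii) holds on all of $\Hyp^m$. Put $u=\sigma\circ v$. Then $u^*g$ is the hyperbolic metric, so $u$ is Lipschitz. It equals the inclusion outside the chosen balls. If $w$ has the same trace as $u$ on the boundary of a ball $B$, then \eqref{eq:split} and Proposition~\ref{prop:minimal} give
$$E(w;B)\geq E(\Pi\circ w;B)\geq E(q\circ v;B)=E(u;B).$$
Thus $u$ is energy minimizing harmonic. Finally, by property (iv), the point $u(o_j)$ has hyperbolic distance greater than $j$ from $\Hyp^n$.
\end{proof}

\end{document}
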